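\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QSL}{\textsf{QSL}}
\newcommand{\hpgcl}{\textsf{hpGCL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\WP}[1]{\mathsf{wp}\llbracket #1\rrbracket}
\newcommand{\ER}[1]{\mathsf{ExpRew}\llbracket #1\rrbracket}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Vars}{\mathsf{Vars}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\Term}{{\Downarrow}}
\newcommand{\Fault}{{\lightning}}
\newcommand{\wand}{\mathbin{-\!\!\star}}
\newcommand{\app}{\mathbin{\triangleright}}
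\newcommand{\SKIP}{\mathtt{skip}}
\newcommand{\NEW}[1]{\mathtt{new}(#1)}
\newcommand{\FREE}[1]{\mathtt{free}(#1)}
\newcommand{\ITE}[3]{\mathtt{if}\,(#1)\,\{#2\}\,\mathtt{else}\,\{#3\}}
\newcommand{\WHILE}[2]{\mathtt{while}\,(#1)\,\{#2\}}
\newcommand{\PC}[3]{\{#1\}\,[#2]\,\{#3\}}

\title{Soundness of Quantitative Separation Logic\\
\large A Short Proof by Least Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The soundness theorem for quantitative separation logic (\QSL), due to Batz, Kaminski, Katoen, Matheja and Noll, equates the weakest preexpectations of a probabilistic pointer program with minimal expected rewards in a Markov decision process. We give a short, self-contained proof for all programs and all postexpectations with values in $[0,\infty]$.

Both sides are shown to be the least solution of one system of inequalities. The solutions are closed under appending a program, and this one-line fact replaces the usual compositionality lemma for the operational semantics. The only result we import is the Knaster--Tarski theorem. The quantitative frame rule follows from the same characterization, without transfinite induction.
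\end{abstract}

\section{Introduction}\label{sec:intro}

Many randomized algorithms keep their data on the heap. Quantitative separation logic~\cite{qsl} analyzes them by computing, from the text of a program $c$ and a quantity $X$, a weakest preexpectation $\WP{c}(X)$. This computation is meaningful because of a \emph{soundness theorem}: $\WP{c}(X)$ is the least expected value of $X$ on successful termination, over all ways in which the memory allocator can choose addresses. Three small programs show what a proof has to cope with.

\paragraph{Example 1: No uniform time bound.}
The program $x:=\NEW{0};\ \WHILE{x>0}{x:=x-1}$ always terminates. Yet for each $k$, the allocator can prevent termination within $k$ steps. The minimal termination probability, which is $1$, is therefore not the limit of its step-bounded versions, which are all $0$.

\paragraph{Example 2: No optimal allocator.}
After $x:=\NEW{0}$, the infimum of the possible values of $1/x$ is $0$. No choice of address attains it.

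\paragraph{Example 3: No induction along executions.}
Terminating executions of the loop $\WHILE{x=1}{\PC{x:=0}{1/2}{\SKIP}}$ can revisit their initial configuration. So the execution relation is not well-founded, even on terminating paths.

\paragraph{Our approach.}
Call a function on configurations an \emph{invariant} if it dominates its own minimal expected value after one step. We show that each side of the theorem is the least invariant that agrees with $X$ on termination.
\begin{itemize}
\item \emph{For weakest preexpectations}, we use structural induction to compare $\mathsf{wp}$ with \emph{all invariants at once}. Appending a program to every configuration turns an invariant into another one, so the induction hypothesis already covers sequential composition and loop bodies. We need no lemma about expected rewards of composed programs, and we never iterate towards a fixed point.
\item \emph{For expected rewards}, it suffices to split off the first step of a path and to write down one scheduler. This half is a classical argument from dynamic programming~\cite{strauch}. We give it in full, so no theorem about Markov decision processes is assumed.
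\end{itemize}

\paragraph{Outline.}
Sections~\ref{sec:programs} and~\ref{sec:qsl} recall definitions from~\cite{qsl}. Section~\ref{sec:wp} contains the entire soundness proof and states the frame rule, which is derived in the appendix. Section~\ref{sec:related} compares with earlier proofs, and Section~\ref{sec:conclusion} concludes.

\section{Probabilistic Pointer Programs}\label{sec:programs}

\subsection{Syntax}
The \emph{atomic} programs of the language \hpgcl{} are
\[
\SKIP,\qquad x:=e,\qquad x:=\NEW{\vec e\,},\qquad x:=\langle e\rangle,\qquad \langle e\rangle:=e',\qquad \FREE{e}.
\]
Here $x\in\Vars$, and $e$, $e'$ and the entries of $\vec e=(e_1,\dots,e_n)$ are arithmetic expressions. The composite programs are
\[
c_1;c_2,\qquad \ITE{b}{c_1}{c_2},\qquad \PC{c_1}{p}{c_2},\qquad \WHILE{b}{c_1},
\]
where $b$ is a guard and $p\in[0,1]$ is rational. Expressions and guards do not depend on the heap.

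\subsection{Program states}
A \emph{state} $\sigma=(s,h)\in\Sigma$ consists of a stack $s\colon\Vars\to\Z$ and a heap $h$, which is a finite partial map from $\N_{>0}$ to $\Z$. Updates are written $s[x/v]$ and $h[\ell/v]$, and $h-\ell$ is $h$ without the cell at $\ell$. We write $h\perp h'$ if the domains are disjoint, and then $h\star h'$ for the union. The heap $\{u\mapsto v_1,\dots,v_n\}$ stores $v_1,\dots,v_n$ at $u,\dots,u+n-1$. We say that $u$ is \emph{$n$-free in $h$} if all these addresses lie in $\N_{>0}\setminus\dom h$.

\subsection{Semantics}
The set of \emph{configurations} is $\Conf=(\hpgcl\cup\{\Term,\Fault\})\times\Sigma$, where $\Term$ marks successful termination and $\Fault$ a memory fault. A configuration is \emph{running} if its first component is a program. A step $t\xrightarrow{a,p}t'$ carries an action $a\in\N$ and a probability $p$; we omit the label $0,1$. With $\ell=s(e)$, the atomic programs have the steps
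\begin{align*}
(\SKIP,s,h)&\to(\Term,s,h),\\
(x:=e,s,h)&\to(\Term,s[x/s(e)],h),\\
(x:=\NEW{\vec e\,},s,h)&\xrightarrow{u,1}(\Term,s[x/u],h\star\{u\mapsto s(\vec e\,)\})&&\text{if $u$ is $n$-free in $h$},\\
(x:=\langle e\rangle,s,h)&\to(\Term,s[x/h(\ell)],h)&&\text{if }\ell\in\dom h,\\
(\langle e\rangle:=e',s,h)&\to(\Term,s,h[\ell/s(e')])&&\text{if }\ell\in\dom h,\\
(\FREE{e},s,h)&\to(\Term,s,h-\ell)&&\text{if }\ell\in\dom h.
\end{align*}
If $\ell\notin\dom h$, the last three step to $(\Fault,s,h)$ instead.

Conditionals, probabilistic choices and loops step with action $0$ and keep the state. A conditional steps to $c_1$ if $b$ holds and to $c_2$ otherwise. A probabilistic choice has two steps: to $c_1$ with probability $p$ and to $c_2$ with probability $1-p$. A loop $w=\WHILE{b}{c_1}$ steps to $c_1;w$ if $b$ holds and to $\Term$ otherwise.

Finally, we adopt the abbreviations $\Term;c=c$ and $\Fault;c=\Fault$. The three rules of~\cite{qsl} for sequential composition then become one:
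\begin{equation}\label{eq:seq}
\text{the steps of $(c_1;c_2,\sigma)$ are }\ \xrightarrow{a,p}(d;c_2,\sigma'),\ \text{ one for each step }(c_1,\sigma)\xrightarrow{a,p}(d,\sigma').
\end{equation}

Let $\Act(t)$ be the set of actions that label a step from $t$. Let $P(t,a,t')$ be the total probability of the $a$-steps from $t$ to $t'$, counted with multiplicity. If $t$ is running, then $\Act(t)\neq\emptyset$, and for each $a\in\Act(t)$ the function $P(t,a,\cdot)$ is a probability distribution on at most two configurations. Other configurations have no steps.

\section{Quantitative Separation Logic}\label{sec:qsl}

\subsection{Expectations}
An \emph{expectation} is a function $X\colon\Sigma\to[0,\infty]$. Expectations form a complete lattice $\E$ under the pointwise order $\preceq$. We use the conventions $0\cdot\infty=0$ and $\inf\emptyset=\infty$. The indicator function of a predicate $\varphi$ is $[\varphi]$, and $X[x/e](s,h)=X(s[x/s(e)],h)$. The predicate $e\mapsto\vec e$ holds if $h=\{s(e)\mapsto s(\vec e\,)\}$, and $e\mapsto-$ holds if $\dom h=\{s(e)\}$.

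\subsection{Separating Connectives}
The two connectives of \QSL{} are
\begin{align*}
(X\star Y)(s,h)&=\max\{X(s,h_1)\cdot Y(s,h_2)\mid h=h_1\star h_2\},\\
([\varphi]\wand X)(s,h)&=\inf\{X(s,h\star h')\mid h'\perp h,\ (s,h')\models\varphi\}.
\end{align*}
Both are monotone in $X$. A points-to predicate holds for at most one subheap of $h$, and $e\mapsto\vec e$ holds for at most one heap altogether. Hence, with $\ell=s(e)$,
\begin{align}
([e\mapsto-]\star X)(s,h)&=X(s,h-\ell)&&\text{if $\ell\in\dom h$, and $0$ otherwise},\label{eq:h1}\\
([e\mapsto v]\star X)(s,h)&=X(s,h-\ell)&&\text{if $\ell\in\dom h$, $h(\ell)=v$, and $0$ otherwise},\label{eq:h2}\\
([e\mapsto\vec e\,]\wand X)(s,h)&=X(s,h\star\{\ell\mapsto s(\vec e\,)\})&&\text{if $\ell$ is $n$-free in $h$, and $\infty$ otherwise}.\label{eq:h3}
\end{align}

\section{Reasoning about Programs}\label{sec:wp}

\subsection{Weakest Preexpectations}
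The transformer $\WP{c}\colon\E\to\E$ is defined as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l}
\hline
c&\WP{c}(X)\\
\hline
\SKIP&X\\
x:=e&X[x/e]\\
x:=\NEW{\vec e\,}&\inf_{v\in\N_{>0}}\ [v\mapsto\vec e\,]\wand X[x/v]\\
x:=\langle e\rangle&\sup_{v\in\Z}\ [e\mapsto v]\star([e\mapsto v]\wand X[x/v])\\
\langle e\rangle:=e'&[e\mapsto-]\star([e\mapsto e']\wand X)\\
\FREE{e}&[e\mapsto-]\star X\\
c_1;c_2&\WP{c_1}(\WP{c_2}(X))\\
\ITE{b}{c_1}{c_2}&[b]\cdot\WP{c_1}(X)+[\neg b]\cdot\WP{c_2}(X)\\
\PC{c_1}{p}{c_2}&p\cdot\WP{c_1}(X)+(1-p)\cdot\WP{c_2}(X)\\
\WHILE{b}{c_1}&\lfp Y.\ [\neg b]\cdot X+[b]\cdot\WP{c_1}(Y)\\
\hline
\end{array}
\]
We use the Knaster--Tarski theorem~\cite{tarski} in this form: a monotone map $\Phi$ on a complete lattice has a least fixed point, and
\begin{equation}\label{eq:park}
\Phi(Z)\preceq Z\quad\text{implies}\quad\lfp\Phi\preceq Z.
\end{equation}
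By structural induction, every $\WP{c}$ is well defined and monotone. Indeed, all operations in the table are monotone; for $\lfp$, note that $\Phi\preceq\Phi'$ gives $\lfp\Phi\preceq\lfp\Phi'$ by~\eqref{eq:park}.

\subsection{Soundness of Weakest Preexpectations}
A \emph{scheduler} is a map $\rho\colon\Conf^+\to\N$ with $\rho(t_1\dots t_m)\in\Act(t_m)$ whenever $t_m$ is running.\footnote{The restriction to available actions is implicit in the main text of~\cite{qsl} and is used in its appendix. Without it, every program would have expected reward $0$.} For $X\in\E$, define
\[
R(\rho,t)=\sum_{\substack{t_1\dots t_m\\ t_1=t,\ t_m=(\Term,\sigma)}}X(\sigma)\prod_{1\le i<m}P\bigl(t_i,\rho(t_1\dots t_i),t_{i+1}\bigr),
\qquad
\ER{X}(t)=\inf_\rho R(\rho,t).
\]
The sum runs over all finite paths from $t$ to successful termination.

\begin{theorem}[Soundness {\cite[Section 4.5]{qsl}}]\label{thm:sound}
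For all $c\in\hpgcl$, $X\in\E$ and $\sigma\in\Sigma$,
\[
\WP{c}(X)(\sigma)=\ER{X}(c,\sigma).
\]
\end{theorem}

The proof rests on a single notion.

\begin{definition}[Invariants]
A \emph{valuation} is a map $I\colon\Conf\to[0,\infty]$ with $I(\Fault,\sigma)=0$ for all $\sigma$. We write $I_d$ for the expectation $I(d,\cdot)$. For running $t$, let
\[
(\B I)(t)=\inf_{a\in\Act(t)}\sum_{t'}P(t,a,t')\cdot I(t').
\]
We call $I$ an \emph{invariant} if $(\B I)(t)\le I(t)$ for all running $t$. An \emph{$X$-invariant} is an invariant with $I_\Term=X$.\hfill$\triangle$
\end{definition}

We extend $\mathsf{wp}$ to a valuation $W^X$ by setting $W^X_c=\WP{c}(X)$, $W^X_\Term=X$ and $W^X_\Fault=0$.

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
By Lemmas~\ref{lem:wp} and~\ref{lem:er} below, each of $W^X$ and $\ER{X}$ is the pointwise least $X$-invariant. Hence they are equal.
\end{proof}

\subsection{Weakest Preexpectations as Least Invariants}
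For a valuation $I$ and a program $c$, define the valuation $I\app c$ by
\[
(I\app c)_d=I_{d;c}.
\]
It evaluates a configuration after appending $c$. In particular, $(I\app c)_\Term=I_c$.

\begin{lemma}[One Step]\label{lem:step}
For every valuation $I$, the expectation $(\B I)_c$ is given by
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l}
\hline
c&(\B I)_c\\
\hline
\text{atomic}&\WP{c}(I_\Term)\\
c_1;c_2&(\B(I\app c_2))_{c_1}\\
\ITE{b}{c_1}{c_2}&[b]\cdot I_{c_1}+[\neg b]\cdot I_{c_2}\\
\PC{c_1}{p}{c_2}&p\cdot I_{c_1}+(1-p)\cdot I_{c_2}\\
\WHILE{b}{c_1}&[\neg b]\cdot I_\Term+[b]\cdot I_{c_1;c}\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
The second row is~\eqref{eq:seq}, and the last three restate the steps of these programs. For the first row, put $X=I_\Term$, fix $(s,h)$ and let $\ell=s(e)$. The cases $\SKIP$ and $x:=e$ are immediate.

For allocation, \eqref{eq:h3} shows that the term with index $v$ equals $X(s[x/v],h\star\{v\mapsto s(\vec e\,)\})$ if $v$ is an available action, and $\infty$ otherwise. So the two infima agree.

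For lookup, mutation and deallocation with $\ell\notin\dom h$, the program faults, and both sides are $0$ by \eqref{eq:h1} and~\eqref{eq:h2}. If $\ell\in\dom h$, then \eqref{eq:h1}--\eqref{eq:h3} evaluate $\WP{c}(X)(s,h)$ to
\[
X(s[x/h(\ell)],h),\qquad X(s,h[\ell/s(e')]),\qquad X(s,h-\ell),
\]
respectively. In each case this is $X$ at the unique successor state.
\end{proof}

The next fact is the key to the proof.

\begin{lemma}[Appending a Program]\label{lem:append}
If $I$ is an invariant, then so is $I\app c$ for every program $c$.
\end{lemma}

\begin{proof}
For every program $c_1$, we have $(\B(I\app c))_{c_1}=(\B I)_{c_1;c}\preceq I_{c_1;c}=(I\app c)_{c_1}$.
\end{proof}

\begin{lemma}\label{lem:wp}
$W^X$ is the least $X$-invariant.
\end{lemma}

\begin{proof}
\emph{It is an invariant.} We show $(\B W^X)_c=W^X_c$ for all $X$ by induction on $c$. Unless $c$ is a sequential composition, Lemma~\ref{lem:step} turns this into the defining equation of $\WP{c}(X)$, or into its fixed point equation if $c$ is a loop. For $c=c_1;c_2$, put $Y=\WP{c_2}(X)$. Then $W^X\app c_2=W^Y$, and so
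\[
(\B W^X)_{c_1;c_2}=(\B W^Y)_{c_1}=W^Y_{c_1}=W^X_{c_1;c_2}.
\]

\emph{It is the least one.} We show by induction on $c$ that
\begin{equation}\label{eq:least}
\WP{c}(I_\Term)\preceq I_c\qquad\text{for every invariant }I.
\end{equation}
If \eqref{eq:least} holds for $c_1$, then by Lemma~\ref{lem:append} we may apply it to $I\app c'$, for \emph{any} program $c'$. This gives
\begin{equation}\label{eq:cont}
\WP{c_1}(I_{c'})\preceq I_{c_1;c'}.
\end{equation}

\emph{Atomic programs, conditionals and probabilistic choices.} Lemma~\ref{lem:step} and the induction hypothesis for the branches, if any, give $\WP{c}(I_\Term)\preceq(\B I)_c\preceq I_c$.

\emph{The case $c=c_1;c_2$.} By the hypothesis for $c_2$, monotonicity and~\eqref{eq:cont},
\[
\WP{c_1}(\WP{c_2}(I_\Term))\preceq\WP{c_1}(I_{c_2})\preceq I_{c_1;c_2}.
\]

\emph{The case $c=\WHILE{b}{c_1}$.} By \eqref{eq:cont} with $c'=c$ and Lemma~\ref{lem:step},
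\[
[\neg b]\cdot I_\Term+[b]\cdot\WP{c_1}(I_c)\ \preceq\ [\neg b]\cdot I_\Term+[b]\cdot I_{c_1;c}\ =\ (\B I)_c\ \preceq\ I_c.
\]
Hence $\WP{c}(I_\Term)\preceq I_c$ by~\eqref{eq:park}.
\end{proof}

\subsection{Expected Rewards as Least Invariants}

\begin{lemma}\label{lem:er}
$\ER{X}$ is the least $X$-invariant.
\end{lemma}

\begin{proof}
Write $V=\ER{X}$. Clearly $V_\Term=X$ and $V_\Fault=0$. Let $R_k(\rho,t)$ be the part of the sum $R(\rho,t)$ that comes from paths with at most $k$ configurations. All terms are nonnegative, so $R=\sup_k R_k$. Let $\rho^t$ be the scheduler $\pi\mapsto\rho(t\pi)$. If $t$ is running, grouping paths by their second configuration gives
\begin{equation}\label{eq:first}
R_{k+1}(\rho,t)=\sum_{t'}P(t,\rho(t),t')\cdot R_k(\rho^t,t'),
\end{equation}
and the same identity with $R$ on both sides.

\emph{It is an invariant.} For running $t$ and every $\rho$, that identity yields
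\[
R(\rho,t)\ \ge\ \sum_{t'}P(t,\rho(t),t')\cdot V(t')\ \ge\ (\B V)(t).
\]
Now take the infimum over $\rho$.

\emph{It is the least one.} Let $I$ be an $X$-invariant. For running $t$ and $\delta>0$, let $\alpha(t,\delta)$ be the smallest $a\in\Act(t)$ with
\[
\sum_{t'}P(t,a,t')\cdot I(t')\le I(t)+\delta.
\]
Such an action exists because $(\B I)(t)\le I(t)$; if $I(t)=\infty$, every action qualifies. For all other $t$, put $\alpha(t,\delta)=0$. For $\varepsilon>0$, define
\[
\rho_\varepsilon(t_1\dots t_m)=\alpha(t_m,\varepsilon/2^m),
\qquad\text{so that}\qquad
(\rho_\varepsilon)^t=\rho_{\varepsilon/2}.
\]
We show $R_k(\rho_\varepsilon,t)\le I(t)+\varepsilon$ for all $t$ and $\varepsilon$ by induction on $k$. This is clear if $k=0$ or $t$ is not running. For running $t$, \eqref{eq:first} and the induction hypothesis give
\[
R_{k+1}(\rho_\varepsilon,t)\ \le\ \sum_{t'}P\bigl(t,\alpha(t,\varepsilon/2),t'\bigr)\cdot\bigl(I(t')+\varepsilon/2\bigr)\ \le\ I(t)+\varepsilon.
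\]
Thus $V(t)\le\sup_kR_k(\rho_\varepsilon,t)\le I(t)+\varepsilon$ for every $\varepsilon>0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sound}. The scheduler $\rho_\varepsilon$ is fixed \emph{before} the supremum over $k$ is taken, which is why Example~1 causes no difficulty.

\subsection{The Quantitative Frame Rule}
Lemma~\ref{lem:wp} also yields the principle of local reasoning in \QSL. Let $\Mod(c)$ be the finite set of variables to which $c$ assigns, including by allocation or lookup. Let $\Vars(Y)$ be the set of variables $x$ such that changing only $x$ can change the value of $Y$.

\begin{theorem}[Frame Rule {\cite[Section 4.7]{qsl}}]\label{thm:frame}
Let $c\in\hpgcl$ and $X,Y\in\E$ with $\Mod(c)\cap\Vars(Y)=\emptyset$. Then $\WP{c}(X)\star Y\preceq\WP{c}(X\star Y)$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:frame}.
\end{proof}

\section{Related Work}\label{sec:related}

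Theorems~\ref{thm:sound} and~\ref{thm:frame} are due to Batz et al.~\cite{qsl}, who build on McIver and Morgan~\cite{mm} and on the operational semantics of Gretz et al.~\cite{gkm}. Their soundness proof imports the optimality equations from~\cite{puterman}. It then shows that expected rewards are the least solution, that $\mathsf{wp}$ is a solution, and that $\mathsf{wp}$ is at most the expected reward. The first step uses induction along terminating paths, which Example~3 shows to be unavailable in general. The last step needs a separate lemma on expected rewards of sequential compositions. We keep the idea of comparing both sides through one-step conditions. The first half of Lemma~\ref{lem:wp} is their second step.

\paragraph{Later soundness proofs.}
Batz et al.~\cite{aert} prove a runtime calculus for pointer programs sound. They compare it with the solutions of the Bellman equations and invoke a theorem of Blackwell~\cite{blackwell}. Their scheduler maximizes, whereas ours minimizes. Batz et al.~\cite{jp} characterize both minimal and maximal rewards as least fixed points and derive soundness theorems. They assume finitely many actions, which excludes allocation. B{\o}ving and Matheja~\cite{bm} mechanize least fixed point characterizations of expected costs. Verscht et al.~\cite{multi} treat a multiobjective calculus, and prove their composition lemma by induction over the iterates of a Bellman operator.

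The closest recent work is by K\"orner, B{\o}ving and Matheja~\cite{kbm}. For weighted programs with countable nondeterminism, they prove in Lean that $\mathsf{wp}$ is the least fixed point of the Bellman operator (their Theorem~4.13). We have seen only excerpts of that paper, and make no claim about the details of its Lean development.

Thus the least fixed point view is established. The simplification offered here is to prove~\eqref{eq:least} for an arbitrary invariant instead of the operational value function alone. The composition lemma, with its own induction, then gives way to the single line of Lemma~\ref{lem:append}. Moreover, the proof never constructs a fixed point of $\B$ or considers iterates of $\B$.

\paragraph{Classical ingredients.}
Lemma~\ref{lem:er}, including the error budget $\varepsilon/2^m$, is the standard argument of negative dynamic programming, which goes back to Strauch~\cite{strauch}. Rule~\eqref{eq:park} is known as Park induction. Treating the rest of a program as a postcondition is the familiar idea of continuation semantics. The locality property used in the appendix is that of Yang and O'Hearn~\cite{yo}.

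\section{Conclusion}\label{sec:conclusion}

The calculus of \QSL{} is sound because it and the minimal expected reward are both the least invariant with a given terminal value. Closure of invariants under appending a program handles sequential composition and loops. Infinite nondeterminism costs only a summable sequence of errors in one scheduler, and unbounded or infinite rewards need no separate treatment.

\appendix
\section{Proof of Theorem~\ref{thm:frame} (Frame Rule)}\label{app:frame}

Put $Z=X\star Y$. Fix a stack $s_0$, disjoint heaps $h_0$ and $g$, and a real number $y$ with $0<y\le Y(s_0,g)$. It suffices to show
\begin{equation}\label{eq:frame}
y\cdot\WP{c}(X)(s_0,h_0)\le\WP{c}(Z)(s_0,h_0\star g).
\end{equation}
The theorem then follows by taking the supremum over $y$ and the maximum over all splittings of the heap. Splittings with $Y(s_0,g)=0$ contribute $0$.

Call $t=(d,s,h)$ \emph{framed} if $h\perp g$, the stack $s$ agrees with $s_0$ outside $\Mod(c)$, and $\Mod(d)\subseteq\Mod(c)$. Here $\Mod(\Term)=\Mod(\Fault)=\emptyset$. For framed $t$, write $t^+=(d,s,h\star g)$. Since $\Mod(c)$ is finite and disjoint from $\Vars(Y)$, we then have $Y(s,g)=Y(s_0,g)\ge y$.

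\paragraph{Locality.}
Every framed running configuration $t$ satisfies one of the following:
\begin{enumerate}
\item[(i)] its only step leads to a fault; or
\item[(ii)] $\Act(t^+)\subseteq\Act(t)$, and for $a\in\Act(t^+)$ every step $t\xrightarrow{a,p}t'$ has a framed target, and the corresponding steps $t^+\xrightarrow{a,p}(t')^+$ are exactly the $a$-steps of $t^+$.
\end{enumerate}
To see this, note that a step from $(d,s,h)$ changes only variables in $\Mod(d)$ and does not enlarge $\Mod(d)$. A lookup, mutation or deallocation either faults on $h$ or touches only a cell of $h$. A block that is free in $h\star g$ is free in $h$ and disjoint from $g$. Sequential composition inherits (i) or (ii) from its first component by~\eqref{eq:seq}, and the remaining rules ignore the heap.

\paragraph{The invariant.}
Define $I_\Term=X$ and $I_\Fault=0$. For running $t$, let $I(t)=W^Z(t^+)/y$ if $t$ is framed, and $I(t)=\infty$ otherwise. Then $I(t)\le W^Z(t^+)/y$ for \emph{every} framed $t$, because for $t=(\Term,s,h)$ we have
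\[
y\cdot X(s,h)\le X(s,h)\cdot Y(s,g)\le Z(s,h\star g).
\]
Let $t$ be running. If $t$ is not framed or satisfies (i), then $(\B I)(t)\le I(t)$ holds trivially. In case (ii), since $W^Z$ is an invariant,
\[
(\B I)(t)\ \le\ \inf_{a\in\Act(t^+)}\sum_{t'}P(t,a,t')\cdot I(t')\ \le\ (\B W^Z)(t^+)/y\ \le\ I(t).
\]
So $I$ is an $X$-invariant, and $W^X\le I$ by Lemma~\ref{lem:wp}. At the framed configuration $(c,s_0,h_0)$, this is~\eqref{eq:frame}.\qed

\end{document}
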